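\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sM}{\mathsf M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Fl}{\mathrm{Fl}}
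\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Pf}{\noindent{\it Pf:} }

\begin{document}
\title[Borel--Weil theorem for the fusion product]{A Borel--Weil theorem for the fusion product of co-adjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a Borel--Weil theorem for the Verlinde fusion product of an arbitrary pair of irreducible representations. The underlying space is a projective model of a single blow-up of a product of two flag varieties. At high level it is the Cartesian product of the two co-adjoint orbits. We also determine the groups for which such a space can always be a manifold.

Let $K$ be a compact, simple, simply connected Lie group with maximal torus $T$ and complexification $G$. We write $W$, $\Delta_+$, $P$, $Q$ for the Weyl group, the positive roots, the weight lattice and the root lattice. The symbols $\theta,\rho,h^\vee$ have their usual meaning, and the invariant form is normalized by $(\theta|\theta)=2$. Let $C\subset P\otimes\R$ be the closed alcove and $P^k_+=P\cap kC$. For dominant $\lambda$, the irreducible module is $[\lambda]$, its dual is $[\lambda^*]$, and $M_\lambda$ is the co-adjoint orbit. The line bundle with sections $[\lambda]$, on $M_\lambda$ or on the flag variety $\Fl$, is denoted by $L_\lambda$.

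Fix $k\ge1$ and $\lambda,\mu\in P^k_+$. Let $\otimes_k$ be the fusion product at level $k$, whose structure constants are the dimensions of the spaces of conformal blocks. Put
$$F_m=[m\lambda]\otimes_{mk}[m\mu],\qquad m\ge0,$$
and let $\chi_m$ be the character of $F_m$.

For a generic pair, Chang [C] constructed a compact complex $K$-orbifold with a line bundle whose sections form the fusion product. He left the vanishing of the higher cohomology open. His orbifold does not become $M_\lambda\times M_\mu$ when $k\ge(\lambda+\mu|\theta)$, and he asked for a construction which does. We give one. It needs no genericity, and its higher cohomology vanishes.

Let $X=\Fl\times\Fl$. Let $Z\subset X$ consist of the pairs of flags having the same image in the adjoint variety $M_\theta$. It is a smooth subvariety of codimension $2h^\vee-3$.

\begin{theorem}\label{main}
Let $k\ge1$ and $\lambda,\mu\in P_+^k$ be arbitrary, and put $r=\max\{0,(\lambda+\mu|\theta)-k\}$.

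1). $F_m$ is isomorphic to the space $R_m$ of sections of $(L_\lambda\boxtimes L_\mu)^m$ on $X$ which vanish to order at least $mr$ along $Z$.

2). The algebra $R=\bigoplus R_m$ is finitely generated. Both $Y=\Proj R$ and the blow-up of $X$ along $Z$ are of Fano type.

3). $Y$ has an equivariant resolution by a projective orbifold $\tilde Y$ with a semi-ample line bundle $V$ such that, for all $m\ge0$,
$$H^0(\tilde Y,V^m)=F_m,\qquad H^i(\tilde Y,V^m)=0\quad(i>0).$$

4). $(\tilde Y,V)$ is $(M_\lambda\times M_\mu,L_\lambda\boxtimes L_\mu)$ if and only if $k\ge(\lambda+\mu|\theta)$. Whenever $(\lambda|\theta),(\mu|\theta)<k$, the variety $Y$ is equivariantly birational to $M_\lambda\times M_\mu$.
\end{theorem}

Here Fano type means that $(Y,D)$ is klt and $-(\cK_Y+D)$ is ample for some effective $\Q$-divisor $D$, where $\cK$ denotes the canonical class. Part 3) extends to any number of factors and any genus (Theorem \ref{general}).

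The Cartesian product is a manifold with an ample line bundle, and one would like the same of the fusion product. To see how much of this is possible we allow every conceivable construction.

\begin{definition}
A model of $(\lambda,\mu,k)$ is a connected compact complex $K$-orbifold with an equivariant holomorphic line bundle whose $m$-th power has equivariant Riemann--Roch character $\chi_m$ for all $m\ge1$. It is smooth if the orbifold is a manifold, and positive if the line bundle is ample.
\end{definition}

\begin{theorem}\label{sharp}
1). Every triple $(\lambda,\mu,k)$ has a smooth model if and only if $G$ is of type $A_n$, $C_n$ or $G_2$. In these types $\tilde Y$ is always a projective manifold.

2). Every triple has a smooth positive model if and only if $G=SL_2$. If $h^\vee\ge4$, the triple $(2\rho,\rho,3h^\vee-4)$ has no positive model, even among orbifolds.
\end{theorem}

As usual $B_2=C_2$ and $D_3=A_3$. For $SL_3$ and $Sp_4$, the two groups with $h^\vee=3$, we do not decide whether positive orbifold models always exist.

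\subsection{Relation with other work}
The Verlinde formula [TUY, F, Be] is used here, not reproved. The fixed point side of [C] was extended to non-generic data in [AMW], by means of the quasi-Hamiltonian fusion of [AMM]. A product of conjugacy classes, however, is in general not a complex manifold. Teleman [T1] proved a Borel--Weil--Bott theorem on the stack of all $G$-bundles, which is not of finite type. Other compact spaces containing the moduli of parabolic bundles for all weights appear in [HJS] and, for vector bundles, in [BBH]. Kirwan's partial implosion [Ki] suggested the argument of Section 4.

The algebra of conformal blocks, and its description as a Rees algebra in genus zero, are studied in [Ma]. Its finite generation was proved by Moon and Yoo [MY] for $SL_n$ and by Zhang and Zhou [ZZ] for the classical groups. We need it for all $G$, together with rationality of the singularities. Proposition \ref{cox} supplies this by their method, and is only a tool for us. Part 1) of Theorem \ref{main} is a geometric reading of the description of conformal blocks in [FSV].

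\section{Moduli of framed bundles on a Riemann surface}

Let $\Sigma$ be a compact Riemann surface of genus $g$. Let $\cB_N$ be the stack of $G$-bundles on $\Sigma$ with a flag at each of $N\ge1$ distinct points $p_j$. It is smooth and irreducible, of dimension $(g-1)\dim G+N|\Delta_+|$.

\subsection{Known results}
We use two groups of facts.

\medskip
\noindent{\bf (A)} ([LS, So, T1].) $\Pic\cB_N=\Z\times P^N$. Write $\cL(k;\lambda_1,\dots,\lambda_N)$ for the bundle of level $k$ which is $L_{\lambda_j^*}$ on the $j$-th flag variety. Its sections are the conformal blocks if $k\ge0$ and all $\lambda_j\in P^k_+$. Otherwise it has no nonzero sections. The anticanonical bundle is $\cL(2h^\vee;2\rho,\dots,2\rho)$.
\medskip

For $a\in C$ let $\cC_a\subset K$ be the conjugacy class of $e^{2\pi ia}$, and let $\cP_a\subset G((t))$ be the parahoric subgroup. Its Levi quotient $H_a$ is the centralizer of $e^{2\pi ia}$ in $G$. The simple roots of $H_a$ are the affine simple roots which vanish at $a$.

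For rational points $\vec a\in C^N$, let $\cB(\vec a)$ be the stack of bundles with these parahoric structures. The map $\cB_N\to\cB(\vec a)$ is a fibration in flag varieties, and an isomorphism if the $a_j$ are interior. The bundles $\cL(k;k\vec a)$ descend to $\cB(\vec a)$ and keep the same sections. If $N\ge3$, then $\cB(\vec a)$ is a stack of equivariant $G$-bundles on a Galois cover of $\Sigma$ of genus at least 2. This is the source of the following.

\medskip
\noindent{\bf (B)} ([T2, Sect.~9]; see also [TW, BS, Ku].) Let $N\ge3$. The semistable locus of $\cB(\vec a)$ is the set where some section of some $\cL(k;k\vec a)$, $k>0$, is nonzero. It has a projective good moduli space $\sM$ in the sense of [Al], possibly empty. For sufficiently divisible $k$, the bundle $\cL(k;k\vec a)$ descends to an ample bundle on $\sM$.

For $g=0$, the closed points of the semistable locus correspond to the conjugacy classes of tuples $c_j\in\cC_{a_j}$ with $c_1\cdots c_N=1$. The automorphism group of such a point is the centralizer of the tuple in $G$. Its map to the Levi quotient at $p_j$ is the inclusion into the centralizer of $c_j$.

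Now let $g$ be arbitrary and the $a_j$ interior. A reduction to a maximal parabolic subgroup with Lie algebra $\mathfrak q$ gives a vector bundle $\cN$ with fibre $\fg/\mathfrak q$. At $p_j$ choose a maximal torus common to the reduction and the flag, and order the roots by the flag. Let $\Psi_j$ be the set of roots occurring in $\cN_{p_j}$. A point is stable if every such reduction satisfies
\begin{equation}\label{stable}
\deg\cN+\sum_j\sum_{\alpha\in\Psi_j}(\alpha|a_j)>0 .
\end{equation}
The stable points are the closed points of the semistable locus with finite automorphism group. They form the preimage of an open subset of $\sM$.

\subsection{The Cox ring}
\begin{proposition}\label{cox}
The algebra $\cA_N=\bigoplus_{\cL\in\Pic\cB_N}H^0(\cB_N,\cL)$ is finitely generated and has rational singularities.
\end{proposition}

\Pf For $N'>N$, the algebra $\cA_N$ is the ring of invariants of a torus in $\cA_{N'}$. By Boutot's theorem [Bou] we may therefore take $N$ large. Put $a_j=\rho/h^\vee$ for all $j$. Let $\cB^\circ$ be the open substack of stable points whose automorphism group is the centre of $G$. We claim that its complement has codimension at least 2.

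Let $n_j$ be the number of negative roots in $\Psi_j$. The parabolic reductions of a given degree, with flags in given relative positions, form a stack of dimension $\dim\cB_N+\chi(\cN)-\sum n_j$. There are countably many such stacks, and their maps to $\cB_N$ are representable. Let $\ep>0$ be the least fractional part of $(\alpha|\rho)/h^\vee$, as $\alpha$ runs over the roots. If (\ref{stable}) fails, then
$$\deg\cN-\sum n_j\le-N\ep\rk\cN .$$
So the points which are not stable have codimension at least $g-1+N\ep$.

A non-central automorphism of finite order reduces the bundle to a proper centralizer $G'\subset G$ of maximal rank. There are finitely many such $G'$ up to conjugacy. The flags fixed by the automorphism form finitely many flag varieties of $G'$. Such points therefore have codimension at least $(2g-2+N)(|\Delta_+|-|\Delta_+(G')|)$. This proves the claim for large $N$.

The stack $\cB^\circ$ is a gerbe over a smooth open subset $\sM^\circ$ of the normal variety $\sM$, and it is the full preimage of $\sM^\circ$. A divisor in $\sM\setminus\sM^\circ$ would be generically Cartier, and would pull back to a divisor outside $\cB^\circ$. So there is none. Hence the class group of $\sM$ consists of the line bundles on $\cB_N$ on which the centre acts trivially. The other line bundles have no sections, so $\cA_N$ is the Cox ring of $\sM$.

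The canonical bundle of $\sM^\circ$ pulls back to that of $\cB^\circ$. By (A) and (B), $-\cK_\sM$ is $\Q$-Cartier and ample. A projective good moduli space of a smooth stack with affine diagonal is of klt type [BGLM, Theorem 5]. Thus $\sM$ is a klt Fano variety. A small $\Q$-factorialization [BCHM] of $\sM$ is of Fano type and has the same Cox ring.

By [GOST, Theorem 1.1], a $\Q$-factorial normal projective variety is of Fano type if and only if its Cox ring is finitely generated with log terminal singularities. Log terminal singularities are rational. QED

\subsection{The orbifold}
Fix distinct points $p_1,\dots,p_n,q\in\Sigma$. Let $\cM$ classify bundles with flags at the $p_j$ and a trivialization on the formal disc at $q$. Let $G_1$ be the kernel of $G[[t]]\to G$. Then $\cF=\cM/G_1$ classifies bundles with flags at the $p_j$ and a frame at $q$. It is a $G$-torsor over $\cB_n$. By the Peter--Weyl and Borel--Weil theorems,
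\begin{equation}\label{PW}
H^0(\cF,\cL(k;\vec\lambda^*))=\bigoplus_{\nu}H^0(\cB_{n+1},\cL(k;\vec\lambda^*,\nu))\otimes[\nu].
\end{equation}
Let $\vec\lambda\in(P_+^k)^n$. By (A) and the factorization rules [TUY, Be], this module is the product of $[\lambda_1],\dots,[\lambda_n]$ and $(\sum_\nu[\nu][\nu^*])^g$ in the fusion ring. It is nonzero, because the quantum dimension is a ring homomorphism which is positive on every $[\nu]$.

The central extension of $G((t))$ acts at level $k$ on $\cL(k;\vec\lambda^*)$ over $\cM$, and the sections form an integrable module. The space (\ref{PW}) consists of its $G_1$-invariants. So a highest weight vector of weight $\nu$ in (\ref{PW}) is a highest weight vector of weight $(k,\nu)$ for the affine Lie algebra.

Let $\cR$ be the sum of the spaces (\ref{PW}) over all $(k,\vec\lambda)\in\Z\times P^n$, and let $U\subset G$ be the maximal unipotent subgroup. Then $\cR^U=\cA_{n+1}$. Finite generation and rationality of the singularities pass from the $U$-invariants to a rational $G$-algebra [Po]. Hence {\it $\cR$ is finitely generated and has rational singularities.}

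\begin{theorem}\label{general}
Let $k\ge1$, $\vec\lambda\in(P^k_+)^n$ and $\cL=\cL(k;\vec\lambda^*)$. Then $R=\bigoplus_{m\ge0}H^0(\cF,\cL^m)$ is finitely generated, and $Y=\Proj R$ is normal. There are a projective $G$-orbifold $\tilde Y$, birational over $Y$, and a semi-ample line bundle $V$ on it with
$$H^0(\tilde Y,V^m)=R_m,\qquad H^i(\tilde Y,V^m)=0\qquad(m\ge0,\ i>0).$$
\end{theorem}

\Pf Negative powers of $\cL$ have no sections, so $R$ is the ring of invariants of a diagonalizable group in $\cR$. By [Bou] it is finitely generated with rational singularities. Also $R_0=\C$. By the criterion of Flenner [Fl] and Watanabe [W], the local cohomology of such a ring satisfies
$$H^i_{R_+}(R)_m=0\qquad\text{for all $i$ and all }m\ge0 .$$
Put $Y^\circ=\Spec R\setminus\{0\}$. It follows that for $m\ge0$ the degree $m$ part of $H^i(Y^\circ,\cO)$ is $R_m$ if $i=0$, and zero if $i>0$.

Take a projective $G\times\C^*$-equivariant resolution $\tilde Y^\circ\to Y^\circ$ which is an isomorphism over the smooth locus. The group $\C^*$ acts with finite stabilizers. It acts generically freely, since $R_1\ne0$. So $\tilde Y=[\tilde Y^\circ/\C^*]$ is an orbifold whose coarse space is projective and birational over $Y$.

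Let $V$ be the line bundle whose sections are the functions of degree one. A power of $V$ is pulled back from an ample bundle on $Y$. Since the singularities are rational,
$$H^i(\tilde Y,V^m)=H^i(\tilde Y^\circ,\cO)_m=H^i(Y^\circ,\cO)_m .$$
QED

\section{The sphere with three marked points}

From now on $\Sigma=\PP^1$, with coordinate $z$, and $(p_1,p_2,q)=(0,1,\infty)$. The open substack of $\cF$ where the bundle is trivial is $X=\Fl\times\Fl$. We fix a trivialization of the level one bundle over $X$. Restriction then embeds $H^0(\cF,\cL(k;\lambda^*,\mu^*))$ in $[\lambda]\otimes[\mu]$, compatibly with products.

Let $E_\gamma$ denote the root vectors. We use the following description of the fusion rules.

\medskip
\noindent{\bf (C)} ([FSV]; see also [Be].) For $\lambda,\mu,\nu\in P^k_+$, the multiplicity of $[\nu]$ in $[\lambda]\otimes_k[\mu]$ is the dimension of the space of highest weight vectors $f\in[\lambda]\otimes[\mu]$ of weight $\nu$ with
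\begin{equation}\label{FSV}
(1\otimes E_\theta)^{k-(\nu|\theta)+1}f=0 .
\end{equation}

\subsection{Order of vanishing}
Let $o\in\Fl$ be the $T$-fixed point whose orbit $Uo$ is open. Let $Z_0$ be the fibre of $\Fl\to M_\theta$ through $o$, so that $Z=G\cdot(o\times Z_0)$. A positive root $\gamma\ne\theta$ has $(\gamma|\theta)\in\{0,1\}$. Since $(2\rho|\theta)=2h^\vee-2$, exactly $2h^\vee-3$ roots have $(\gamma|\theta)>0$.

\begin{lemma}\label{order}
Let $\phi\in[\mu]=H^0(\Fl,L_\mu)$ be a nonzero vector of weight $\mu-\beta$. Let $d$ be the largest integer with $E_\theta^d\phi\ne0$. Then
$$\ord_{Z_0}\phi=(\beta|\theta)-d\le(\mu|\theta).$$
\end{lemma}

\Pf Use the coordinates $\exp(\sum x_\gamma E_\gamma)o$ on $Uo$, and trivialize $L_\mu$ by the highest weight vector. Then $Z_0$ is defined by the $x_\gamma$ with $(\gamma|\theta)>0$. Since $E_\theta$ is central in the Lie algebra of $U$, it acts as $-\partial/\partial x_\theta$.

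Each monomial $\prod x_\gamma^{n_\gamma}$ of $\phi$ has $\sum n_\gamma\gamma=\beta$. Its order along $Z_0$ is therefore $(\beta|\theta)-n_\theta$. The largest value of $n_\theta$ is $d$, which gives the equality. The representation theory of $\mathfrak{sl}_2$ gives $d\ge-(\mu-\beta|\theta)$, which is the inequality. QED

\begin{proposition}\label{blowup}
For all $k\in\Z$ and $\lambda,\mu\in P$, restriction to $X$ identifies $H^0(\cF,\cL(k;\lambda^*,\mu^*))$ with
$$\{f\in H^0(X,L_\lambda\boxtimes L_\mu)\mid \ord_Zf\ge(\lambda+\mu|\theta)-k\}.$$
\end{proposition}

\Pf We may assume that $\lambda,\mu$ are dominant. Both spaces are $G$-modules, so it is enough to compare highest weight vectors.

Let $f\in[\lambda]\otimes[\mu]$ be a nonzero highest weight vector of weight $\nu$. Being $U$-invariant, it is determined by $\phi=f|_{o\times\Fl}$, and $\ord_Zf=\ord_{Z_0}\phi$. The vector $\phi$ has weight $\nu-\lambda$. Each $(1\otimes E_\theta)^jf$ is also $U$-invariant, and restricts to $E_\theta^j\phi$. By Lemma \ref{order},
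$$\ord_Zf=(\lambda+\mu-\nu|\theta)-d\le(\mu|\theta),$$
where $d$ is the largest integer with $(1\otimes E_\theta)^df\neq0$.

So the inequality in the statement means $d\le k-(\nu|\theta)$. It forces $(\nu|\theta)\le k$ and $(\lambda|\theta)\le k$, and by symmetry $(\mu|\theta)\le k$. In view of (A) we may assume $\lambda,\mu,\nu\in P^k_+$. The inequality is then the condition (\ref{FSV}).

Suppose $f$ extends to $\cF$. As an affine highest weight vector in an integrable module, it is killed by $(E_\theta\otimes z)^{k-(\nu|\theta)+1}$. The points of $\cM$ at which the trivialization extends over $\PP^1$ form a copy of $X$. The group $G[z]$ preserves this copy, and acts on it by evaluation at $0$ and $1$. So $E_\theta\otimes z$ acts there as $1\otimes E_\theta$, and (\ref{FSV}) holds. This gives one inclusion. By (\ref{PW}) and (C) the dimensions agree. QED

\subsection{Proof of Theorem \ref{main}}
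By Proposition \ref{blowup}, the algebra $R$ of Theorem \ref{main} is the algebra of Theorem \ref{general}. This gives 1), 3) and the finite generation.

Let $\tilde X$ be the blow-up of $X$ along $Z$, with exceptional divisor $\mathsf E$. For $SL_2$ we have $\tilde X=\PP^1\times\PP^1$, which is Fano. Otherwise $Z$ has codimension at least 3, and Proposition \ref{blowup} says that $\cR$ is the Cox ring of $\tilde X$. Since $\tilde X$ is smooth with free Picard group, $\cR$ is factorial. It has rational singularities, so it is Cohen--Macaulay, hence Gorenstein, hence canonical. By [GOST, Theorem 1.1], $\tilde X$ is of Fano type.

The variety $Y$ is the ample model of the effective class $L_\lambda\boxtimes L_\mu(-r\mathsf E)$ on $\tilde X$. It is reached by a minimal model program followed by a contraction. Both preserve Fano type [PS, Sect.~2]. This proves 2).

If $r=0$, then $Y^\circ$ is the punctured cone over $M_\lambda\times M_\mu$. It is smooth, so $\tilde Y=Y=M_\lambda\times M_\mu$. If $r>0$, then $[\lambda+\mu]$ does not occur in $H^0(\tilde Y,V)$.

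Finally let $(\lambda|\theta),(\mu|\theta)<k$, and put $k_0=(\lambda+\mu|\theta)$. For large $m$, the weights $(m-1)\lambda$ and $(m-1)\mu$ lie in $P_+^{mk-k_0}$. Choose $f\ne0$ in their fusion product at that level. Then $R_m$ contains $f\cdot([\lambda]\otimes[\mu])$, so $Y$ has the same function field as $M_\lambda\times M_\mu$. QED

\medskip
{\it Remark:} For $SL_2$, identify weights with integers. Then $R$ is the section ring of $\cO(\lambda-r,\mu-r)$ on $\PP^1\times\PP^1$. So $Y$ is $\PP^1\times\PP^1$, $\PP^1$ or a point, and it is a smooth positive model.

\section{Stabilizers in types $A_n$, $C_n$ and $G_2$}

In this section $K$ is $SU(n)$, $Sp(n)$ or $G_2$. Let $\xi\in C$. If $(\xi|\theta)=1$, then $\theta$ is a root of the centralizer of $e^{2\pi i\xi}$ in $K$. Let $K_0$ be the connected simple normal subgroup of this centralizer which has $\theta$ as a root. If $(\xi|\theta)<1$, put $K_0=1$. Let $H_0\subset H_\xi$ be the complexification of $K_0$.

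\begin{lemma}\label{conn}
$K_0$ is simply connected. For every $c\in K$, the centralizer of $c$ in $K_0$ is connected.
\end{lemma}

\Pf Let $K$ act on $\C^n$, on $\mathbb H^n$, or on the octonions. The pointwise stabilizer of any subset is connected and simply connected. In the first two cases it is $SU(j)$ or $Sp(j)$. In the third case the subset generates a subalgebra of dimension $1,2,4$ or $8$, and the stabilizer is $G_2$, $SU(3)$, $SU(2)$ or $1$.

The group $K_0$ is the pointwise stabilizer of a subspace $S$. Indeed, in the first two cases it is the special unitary or symplectic group of an eigenspace of $e^{2\pi i\xi}$. For $G_2$ it is trivial, or it is the long root $SU(2)$ or $SU(3)$. These last two are the stabilizers of a quaternion and a complex subalgebra.

Let $K'\subset K_0$ be the pointwise stabilizer of $\bigcup_{j\in\Z}c^jS$. It is normalized by $c$, and it contains every element of $K_0$ which commutes with $c$. So the centralizer in question is the fixed group of an automorphism of the simply connected compact group $K'$. Such a group is connected [Bor]. QED

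\begin{theorem}\label{free}
In these types $\C^*$ acts freely on $Y^\circ$. Hence $\cO_Y(1)$ is a line bundle and $\tilde Y$ is a projective manifold.
\end{theorem}

\Pf The $G$-translates of the highest weight vectors span each $R_m$. So it is enough to prove that $\C^*$ acts freely on $\Spec R[1/s]$, where $s\in R_m$ is a highest weight vector and $m>0$. Write its weight as $mk\xi$, with $\xi\in C$. Put $a=\lambda/k$ and $b=\mu/k$.

In $\cM$ and $\cF$, replace the flags at $p_1,p_2$ by parahoric structures of types $a^*,b^*$. The bundle $\cL=\cL(k;\lambda^*,\mu^*)$ descends, and $R$ does not change. The vector $s$ is an eigenvector of the central extension of $\cP_\xi$. It is a section of $\cL(mk;m\lambda^*,m\mu^*,mk\xi)$ on
$$\cB'=\cM/\cP_\xi=\cB(a^*,b^*,\xi).$$
A subscript $s$ will denote the locus where $s\neq0$. By (B), $\cB'_s$ is the preimage of an affine open subset of $\sM$. So $H^0$ is exact on the quasi-coherent sheaves of $\cB'_s$.

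Let $\cP'\subset\cP_\xi$ be the preimage of $H_0$. It contains $G_1$: an affine root of $G_1$ which vanishes at $\xi$ involves the simple root $\alpha_0$, and so is a root of $H_0$. The group $\cP'$ is an extension of the simply connected semisimple group $H_0$ by a pro-unipotent group. So the central extension splits uniquely over it. Therefore $\cL$ descends to $\cQ=\cM/\cP'$, and we have maps
$$\cF\longrightarrow\cQ\longrightarrow\cB'.$$
The second is a torsor under $H_\xi/H_0$. It is affine, so $H^0$ is exact on $\cQ_s$ as well.

We claim that $\cL$ is generated by its sections on $\cQ_s$. The central extension of $\cP_\xi$ acts on the pair $(\cQ_s,\cL)$. So the base locus is the preimage of a closed subset of $\cB'_s$. Suppose it is not empty. Then that subset contains a closed point $x$, which is also closed in the semistable locus.

By (B), the automorphism group $A$ of $x$ is the centralizer in $H_\xi$ of some $c\in K$. The fibre of $\cQ$ over $x$ is $[(H_\xi/H_0)/A]$. Each of its points $y$ is closed, and has automorphism group $A\cap H_0$. This is the complexification of the centralizer of $c$ in $K_0$, so it is connected by Lemma \ref{conn}. It fixes $s(y)\ne0$ in $\cL_y^m$. Being connected, it acts trivially on $\cL_y$. By exactness some section of $\cL$ on $\cQ_s$ is nonzero at $y$. This contradiction proves the claim.

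We now have a surjection $(\cL^{-1})^{\oplus j}\to\cO$ on $\cQ_s$. By exactness again, $1=\sum f_if_i'$ with sections $f_i$ of $\cL$ and $f'_i$ of $\cL^{-1}$. Pull these back to $\cF_s$. The stack $\cF$ is smooth, and is of finite type outside codimension 2. So the sections extend to $\cF$ after multiplication by a power of $s$. Hence the elements of degree one generate the unit ideal of $R[1/s]$, and the action is free. QED

\begin{corollary}
In types $A_n$, $C_n$ and $G_2$, the dimension of $[m\lambda]\otimes_{mk}[m\mu]$ is a polynomial in $m\ge0$.
\end{corollary}

\section{Extreme weights and obstructions to better models}

Let $G$ be arbitrary again, and put $a=\lambda/k$, $b=\mu/k$. Let $\Pi$ be the convex hull of the points $\tau/m$, where $m\geq1$ and $\tau$ is a weight of $F_m$. Choose generators of $R$ with degrees $m_i$ and weights $\tau_i$. Then $\Pi$ is the convex hull of the $\tau_i/m_i$. It lies in $kW(C)$, where
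$$W(C)=\{x\mid(x|\gamma)\le1\text{ for all roots }\gamma\}.$$
By (\ref{PW}) and (B) we have
\begin{equation}\label{reach}
\xi\in W(C)\text{ rational},\quad e^{2\pi i\xi}\in\cC_a\cC_b\quad\Longrightarrow\quad k\xi\in\Pi .
\end{equation}

\subsection{Smooth models}
\begin{lemma}\label{vertex}
If $(\lambda,\mu,k)$ has a smooth model, then every vertex of $\Pi$ lies in $\lambda+\mu+Q$.
\end{lemma}

\Pf The holomorphic Lefschetz formula [AS] gives
$$\chi_m=\sum_{\sigma\in S}e^{m\sigma}p_\sigma(m),\qquad m\geq1 .$$
Here $S\subset P$ is finite, and each $p_\sigma$ is a nonzero polynomial whose coefficients are rational functions on $T$. An expression of this kind is unique.

The series $\sum\chi_mu^m$ has a pole at each $u=e^{-\sigma}$. It also has the denominator $\prod(1-u^{m_i}e^{\tau_i})$. So each $\sigma$ is one of the $\tau_i/m_i$, and $S\subset\Pi$.

Clear the denominators of the $p_\sigma$ and compare Newton polytopes. This shows that the weights of $F_m$ lie within a bounded distance of $m\cdot\mathrm{conv}(S)$. Since $R$ is a domain, we may apply this to powers of weight vectors. We get $\Pi\subset\mathrm{conv}(S)$, so the vertices of $\Pi$ belong to $S$.

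Translation by a central element $\zeta$ multiplies $\chi_m$ by $e^{m(\lambda+\mu)}(\zeta)$. By uniqueness, $e^\sigma(\zeta)=e^{\lambda+\mu}(\zeta)$ for all $\sigma\in S$. QED

\begin{lemma}\label{open}
Let $\xi\in C$, and suppose $c=e^{2\pi i\xi}$ is not central. Then every neighbourhood of $(\xi,0)$ in $C\times C$ contains a nonempty open set of pairs $(a,b)$ with $c\in\cC_a\cC_b$.
\end{lemma}

\Pf Send $x\in K$ to the pair of points of $C$ which label the classes of $x$ and $x^{-1}c$. Where both elements are regular, this map is smooth. Its differential is onto exactly when no nonzero vector of $\fk$ is fixed by both $x$ and $c$. This condition on $x$ is Zariski open. If it holds once, it holds at points arbitrarily near $c$, and the lemma follows.

Suppose it never holds. Taking $x$ regular, we see that every conjugate of $c$ fixes a nonzero vector of $\ft$. So the class of $c$ is covered by finitely many proper closed subgroups, the centralizers of such vectors. As a connected real analytic manifold, it lies in one of them. But a non-central class generates $K$. QED

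\begin{proposition}\label{none}
In types $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$, $E_6$, $E_7$, $E_8$ and $F_4$, some triple has no smooth model.
\end{proposition}

\Pf First exclude $F_4$. In Bourbaki's notation, take the following vectors $\eta$ and $\xi\in C$.
$$\begin{array}{c|cccc}
 &B_n,\ D_n&E_6&E_7&E_8\\ \hline
\eta&\ep_1+\ep_2+\ep_3&\omega_3&\omega_2&\omega_2\\
\xi&\eta/2&\eta/2&\eta/2&\eta/3\\
(\eta|\xi)&3/2&5/3&7/4&8/3
\end{array}$$
In each case $\eta$ is integral on $Q$, and $e^{2\pi i\xi}$ is not central. Moreover $(\eta|\xi)$ is the maximum of $\eta$ on $W(C)$. For $B_n$ and $D_n$ this holds because $2\eta$ is a sum of three roots. For $E_6,E_7,E_8$ it holds because $(\eta|\xi)\theta-\eta$ is a non-negative combination of simple roots. This is read off from the coefficients:
$$\begin{array}{c|c|c}
&\eta&\theta\\ \hline
E_6&\frac13(5,6,10,12,8,4)&(1,2,2,3,2,1)\\
E_7&\frac12(4,7,8,12,9,6,3)&(2,2,3,4,3,2,1)\\
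E_8&(5,8,10,15,12,9,6,3)&(2,3,4,6,5,4,3,2)
\end{array}$$

Let $k$ be a large prime. By Lemma \ref{open} there are $\lambda,\mu\in Q\cap kC$ with $e^{2\pi i\xi}\in\cC_a\cC_b$. By (\ref{reach}), the maximum of $\eta$ on $\Pi$ is $k(\eta|\xi)$, which is not an integer. So some vertex of $\Pi$ is not in $Q$, and Lemma \ref{vertex} applies.

For $F_4$ the roots are $\pm\ep_i\pm\ep_j$, $\pm\ep_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. The weight lattice is $P=\Z^4\cup(\Z+\frac12)^4$. Put $\eta=\ep_1+\ep_2+\ep_3$. Order vectors lexicographically by their products with $\eta,\ep_4,\ep_1,\ep_2$, and use this order to define the positive roots.

The roots orthogonal to $\ep_4$ generate a subgroup $Spin(7)$. Apply Lemma \ref{open} to it, with $\xi'=(\frac12,\frac12,\frac12)$. For large odd $k$ we get weights $\lambda',\mu'\in\Z^3$ of $Spin(7)$ of level $k$, with $\lambda'/k$ near $\xi'$ and $\mu'/k$ near $0$, such that $e^{2\pi i\xi'}\in\cC_{\lambda'/k}\cC_{\mu'/k}$. Put
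$$\ell=\mu'_1+\mu'_2+\mu'_3,\qquad\lambda=(\lambda',0),\qquad\nu=(k/2,k/2,k/2,\ell).$$
Let $\mu$ be the dominant conjugate of $(\mu',\ell)$.

The positive roots orthogonal to $\eta$ are $\ep_4$ and $\ep_i-\ep_j$, $i<j\le3$. So $\lambda$ is dominant, and $\lambda,\mu\in P^k_+$. Since $Spin(7)$ commutes with the circle generated by $\ep_4$, we have $e^{2\pi i\nu/k}\in\cC_a\cC_b$. Also $\nu/k\in W(C)$. Hence $\nu\in\Pi$ by (\ref{reach}).

Let $\tau$ be the largest weight of $F_m$. Since $\tau\in mkW(C)$, we have $(\eta|\tau)\le3mk/2$, with equality only if $\tau_1=\tau_2=\tau_3=mk/2$. Further, $\tau$ is a highest weight of $[m\lambda]\otimes[m\mu]$, so $\tau-m\lambda$ is a weight of $[m\mu]$. The product of $\mu$ with any short root is at most $\ell$. Hence $\tau_4\le m\ell$, and so $\tau\le m\nu$.

Thus $\nu$ is the largest point of $\Pi$, and is a vertex. It is not in $P$, because $k$ is odd and $\ell$ is an integer. Lemma \ref{vertex} applies again. QED

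\medskip
Theorem \ref{free} and Proposition \ref{none} prove part 1) of Theorem \ref{sharp}.

\medskip
{\it Remark:} Theorem \ref{free} is special to two factors. Take $SL_2$ with three factors $[2]$ at level 3. All weights are even. But $[6]$ occurs in the cube of $[4]$ at level 6, so $\Pi=[-3,3]$. The proof of Lemma \ref{vertex} then excludes a smooth model.

\subsection{Positive models}
The next proposition, with the remark at the end of Section 3, proves part 2) of Theorem \ref{sharp}.

\begin{proposition}
Let $G\ne SL_2$. The triple $(2\rho,\rho,3h^\vee-4)$ has no smooth positive model. If $h^\vee\ge4$, it has no positive model at all.
\end{proposition}

\Pf Here $r=1$. Choose a simple root $\alpha$ with $(\alpha|\theta)=1$, and put
$$\Delta_0=\{\gamma\in\Delta_+\mid(\gamma|\theta)=0\},\qquad\Delta'=\Delta_+\setminus(\Delta_0\cup\{\alpha\}).$$
The set $\Delta'$ has $2h^\vee-4$ elements, among them $\theta$ and $\delta=\theta-\alpha$. We first compute an affine chart of $Y$.

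Let $v\in[\rho]$ be the highest weight vector, and let $\phi=E_{-\alpha}v$. The product of sections
$$s=(v\otimes1)\cdot(v\otimes\phi-\phi\otimes v)\in[2\rho]\otimes[\rho]$$
is a highest weight vector of regular weight $\xi=3\rho-\alpha$. It restricts to $\phi$ on $o\times\Fl$. By Lemma \ref{order}, $\ord_Zs=1$. Therefore $s\in R_1$, and
$$\cO(Y_s)=\bigcup_ms^{-m}R_m=\{f\in\cO(X_s)\mid\ord_Zf\ge0\}.$$

The set $X_s$ lies in $Uo\times\Fl$, so $X_s\cong U\times\Fl_\phi$. Let $U'\subset U$ be generated by the positive roots other than $\alpha$, with exponential coordinates $x_\gamma$. Since $\phi$ is an extreme weight vector, $\Fl_\phi$ is the cell centred at the reflection of $o$ in $\alpha$. It consists of the points $u'\exp(xE_\alpha)o$ with $u'\in U'$ and $x\in\PP^1\setminus\{0\}$. Its coordinates are the $x_\gamma$ and $y=1/x$.

On $Uo$, the subvariety $Z_0$ is defined by $x$ and the $x_\beta$, $\beta\in\Delta'$. Hence $\cO(Y_s)$ is spanned over $\cO(U)$ by the monomials $y^j\prod x_\gamma^{n_\gamma}$ with $j\le\sum_{\Delta'}n_\beta$. So $Y_s$ is the product of an affine space and the variety of $2\times(2h^\vee-4)$ matrices of rank at most one. Its character is
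\begin{equation}\label{psi}
\psi=\frac{\prod_{\Delta'}(1-e^{-\beta})^{-1}-e^\alpha\prod_{\Delta'}(1-e^{\alpha-\beta})^{-1}}
{(1-e^\alpha)\prod_{\Delta_+}(1-e^{-\gamma})\prod_{\Delta_0}(1-e^{-\gamma})}.
\end{equation}
This is the coefficientwise limit of $e^{-m\xi}\chi_m$. The weights of all non-constant monomials lie in an open half space. To see this, pair them with a regular dominant vector which is smaller on $\alpha$ than on any other positive root.

Now let $(Y',V')$ be a positive model. For large $m$ the character of $H^0(Y',V'^m)$ is $\chi_m$. Take $m$ large and divisible, and take a section $s'$ of weight $m\xi$. Then $Y'_{s'}$ is affine, and its coordinate ring also has character $\psi$. By the half space property, the complexified torus contracts $Y'_{s'}$ to a fixed point $y_0$.

So $\psi$ is the character of $\C[u_1,\dots,u_d]^\Gamma$. Here $\Gamma$ is the effective local group at $y_0$, and the $u_j$ are linear coordinates of weights $-\gamma_j$ on a chart. Since $\xi$ is regular, the stabilizer of $y_0$ in $K$ is $T$. So every positive root occurs, up to sign, among the $\gamma_j$.

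By Molien's formula, the leading term of $\psi$ at the identity of $T$ is $1/(|\Gamma|\prod\gamma_j)$. Put $p=\prod_{\Delta'}\beta$ and $q=\prod_{\Delta'}(\beta-\alpha)$. By (\ref{psi}), the same leading term is
$$\frac{(p-q)/\alpha}{p\,q\prod_{\Delta_+}\gamma\prod_{\Delta_0}\gamma}.$$
It follows that the polynomial $(p-q)/\alpha$ divides $pq\prod_{\Delta_0}\gamma$.

Evaluating at $\theta$ gives $p=2$ and $q=0$. So $p-q$ has no linear factor orthogonal to $\theta$. All the $\gamma\in\Delta_0$ are orthogonal to $\theta$, and so are all the factors of $q$ other than $\delta$. Hence $(p-q)/\alpha$ divides $p\delta$. A factor of $p$ which divides $p-q$ also divides $q$, so it is $\delta$. Therefore $(p-q)/\alpha$ divides $\delta^2$. Its degree is $2h^\vee-5$, so $h^\vee=3$.

If $h^\vee=3$, then $\Delta'=\{\theta,\delta\}$, and (\ref{psi}) becomes
$$\psi=\frac{1+e^{-\delta}}{(1-e^{-\theta})(1-e^{-\delta})(1-e^{\alpha-\delta})\prod_{\Delta_+}(1-e^{-\gamma})\prod_{\Delta_0}(1-e^{-\gamma})}.$$
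This rational function vanishes along $e^\delta=-1$. If $Y'$ were a manifold, we would have $\psi=\prod(1-e^{-\gamma_j})^{-1}$, which has no zeros. QED

\section{References}

\noindent [Al] J. Alper, {\it Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).

\noindent [AMM] A. Alekseev, A. Malkin \& E. Meinrenken, {\it Lie group valued moment maps}, J. Differential Geom. 48 (1998).

\noindent [AMW] A. Alekseev, E. Meinrenken \& C. Woodward, {\it The Verlinde formulas as fixed point formulas}, J. Symplectic Geom. 1 (2001).

\noindent [AS] M. Atiyah \& I. Singer, {\it The index of elliptic operators III}, Ann. Math. 87 (1968).

\noindent [BBH] U. Bhosle, I. Biswas \& J. Hurtubise, {\it Grassmannian framed bundles and generalized parabolic structures}, arXiv:1202.4239.

\noindent [BCHM] C. Birkar, P. Cascini, C. Hacon \& J. McKernan, {\it Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

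\noindent [Be] A. Beauville, {\it Conformal blocks, fusion rules and the Verlinde formula}, Israel Math. Conf. Proc. 9 (1996).

\noindent [BGLM] L. Braun, D. Greb, K. Langlois \& J. Moraga, {\it Reductive quotients of klt singularities}, Invent. Math. 237 (2024).

\noindent [Bor] A. Borel, {\it Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes}, T\^ohoku Math. J. 13 (1961).

\noindent [Bou] J.-F. Boutot, {\it Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987).

\noindent [BS] V. Balaji \& C. S. Seshadri, {\it Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface}, J. Algebraic Geom. 24 (2015).

\noindent [C] S. X. Chang, {\it Fusion product of co-adjoint orbits}, arXiv preprint, December 1998.

\noindent [F] G. Faltings, {\it A proof for the Verlinde formula}, J. Algebraic Geom. 3 (1994).

\noindent [Fl] H. Flenner, {\it Rationale quasihomogene Singularit\"aten}, Arch. Math. 36 (1981).

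\noindent [FSV] B. Feigin, V. Schechtman \& A. Varchenko, {\it On algebraic equations satisfied by hypergeometric correlators in WZW models II}, Comm. Math. Phys. 170 (1995).

\noindent [GOST] Y. Gongyo, S. Okawa, A. Sannai \& S. Takagi, {\it Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. 24 (2015).

\noindent [HJS] J. Hurtubise, L. Jeffrey \& R. Sjamaar, {\it Group-valued implosion and parabolic structures}, Amer. J. Math. 128 (2006).

\noindent [Ki] F. Kirwan, {\it Symplectic implosion and nonreductive quotients}, Progr. Math. 292 (2011).

\noindent [Ku] S. Kumar, {\it Conformal blocks, generalized theta functions and the Verlinde formula}, Cambridge University Press, 2022.

\noindent [LS] Y. Laszlo \& C. Sorger, {\it The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997).

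\noindent [Ma] C. Manon, {\it The algebra of conformal blocks}, J. Eur. Math. Soc. 20 (2018).

\noindent [MY] H.-B. Moon \& S.-B. Yoo, {\it Finite generation of the algebra of type A conformal blocks via birational geometry}, I and II, arXiv:1709.00519 and arXiv:1810.13136.

\noindent [Po] V. L. Popov, {\it Contraction of the actions of reductive algebraic groups}, Math. USSR Sbornik 58 (1987).

\noindent [PS] Yu. Prokhorov \& V. Shokurov, {\it Towards the second main theorem on complements}, J. Algebraic Geom. 18 (2009).

\noindent [So] C. Sorger, {\it On moduli of $G$-bundles over curves for exceptional $G$}, Ann. Sci. \'Ecole Norm. Sup. 32 (1999).

\noindent [T1] C. Teleman, {\it Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve}, Invent. Math. 134 (1998).

\noindent [T2] C. Teleman, {\it The quantization conjecture revisited}, Ann. Math. 152 (2000).

\noindent [TUY] A. Tsuchiya, K. Ueno \& Y. Yamada, {\it Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. 19 (1989).

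\noindent [TW] C. Teleman \& C. Woodward, {\it Parabolic bundles, products of conjugacy classes, and Gromov--Witten invariants}, Ann. Inst. Fourier 53 (2003).

\noindent [W] K. Watanabe, {\it Rational singularities with $k^*$-action}, Lecture Notes in Pure and Appl. Math. 84 (1983).

\noindent [ZZ] Y. Zhang \& M. Zhou, {\it Moduli spaces and the algebra of conformal blocks}, arXiv:2603.17517.

\end{document}
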